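\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}

\begin{document}

\title{Deciding the Additive Laws of Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal theory of the class of all linear orders under the ordered sum is decidable. This theory contains every instance of Lindenbaum's cancellation theorem, and every instance of the problem of Tarski on commuting sums that was recently solved by Ervin and Paul. More precisely:
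\begin{itemize}
\item[i.] An exponential time algorithm decides whether a Boolean combination of isomorphisms between finite sums of variables and the constants $0, 1$ holds for all linear orders.
\item[ii.] A statement of this form that fails has a counterexample of cardinality at most $2^{\aleph_0}$.
\end{itemize}
The proof reduces a finite configuration of orders, through a transfinite sequence of condensations, to equations in finite words and in words indexed by real intervals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:intro}

We write $LO$ for the class of linear orders, $A + B$ for the ordered sum, and $nA$ for the sum of $n$ copies of $A$. The sum is not commutative, and a summand cannot in general be cancelled from either side. Even so, it obeys a number of laws that hold for arbitrary orders. The first of these were announced in 1926.

\begin{thm}\label{thm:lindenbaum}
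(Lindenbaum; \cite[3.2, 3.13]{LT})
\begin{itemize}
\item[i.] If $A + X + B \cong X$, then $A + X \cong X \cong X + B$.
\item[ii.] If $nA \cong nB$ for some $n \geq 1$, then $A \cong B$.
\end{itemize}
\end{thm}

Tarski's book \textit{Ordinal Algebras} \cite{Tarski} develops this arithmetic at length. On page 43 he asks about one more candidate law, of which he and Chang could prove only special cases. For linear orders the question was answered seventy years later.

\begin{thm}\label{thm:EP}
(Ervin and Paul; \cite[Section 7]{EP}) If $nA + mB \cong kB + lA$ for some $n, m, k, l \geq 1$, then $A + B \cong B + A$.
\end{thm}

Once the coefficients are fixed, all of these statements have the same logical form.

\begin{defn}
A \textit{term} is a finite sum of variables and the constants $0$ (the empty order) and $1$ (the one-point order). An \textit{additive law} is a Boolean combination of statements $s \cong s'$, where $s$ and $s'$ are terms. It \textit{holds} if it is true for all values of its variables in $LO$.
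\end{defn}

The known laws were proved one family at a time. The Euclidean algorithm of \cite{EP} unifies many of them, but it is an algorithm for dividing one order by a second, and it does not apply to a general system of isomorphisms in several unknowns. Behind Tarski's particular question lies a general one.

\begin{prob}\label{prob:main}
Is there a method that determines, for every additive law, whether it holds?
\end{prob}

\subsection{The decision theorem}

It is not evident even that the true laws, or the false ones, can be enumerated. The variables range over a proper class, and $\cong$ is a second-order relation. Our main result is that the answer to Problem \ref{prob:main} is yes.

\begin{thm}\label{thm:main}
There is an algorithm that decides whether a given additive law holds. It runs in time $2^{L^{O(1)}}$ on a law of length $L$.
\end{thm}

Equivalently, one can decide whether a finite system of isomorphisms \textit{and non-isomorphisms} between terms has a solution in $LO$. The non-isomorphisms are essential: any system of isomorphisms between nonempty sums of variables is solved by setting every variable equal to $\mathbb{Q}$. The proof also bounds the size of a solution.

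\begin{thm}\label{thm:size}
An additive law that holds for all orders of cardinality at most $2^{\aleph_0}$ holds for all orders.
\end{thm}

Since Theorem \ref{thm:main} is proved in ZFC, every additive law is provable or refutable in ZFC. Some restriction on quantifiers is necessary, as the full first-order theory of the sum is undecidable (Proposition \ref{prop:undecidable}). We stress that the algorithm decides individual laws, and not infinite families such as Theorem \ref{thm:EP}.

\subsection{Earlier work}

The model for Theorem \ref{thm:main} is Makanin's theorem that equations in finite words are decidable \cite{Makanin}. We use it, in the form proved by Diekert, Guti\'errez and Hagenah \cite{DGH}, as a subroutine.

The earlier decidability results for infinite orders known to us concern special classes of orders or special systems. The theory of addition of ordinals is decidable (see B\"uchi \cite{Buchi}), and Choffrut \cite{Choffrut} treats the identities of ordinals under addition and multiplication by $\omega$. Courcelle \cite{Courcelle} and Heilbrunner \cite{Heilbrunner} solve systems of fixed point equations in colored orders, and Thomas \cite{Thomas} decides isomorphism of the resulting regular words. None of these results covers arbitrary systems over arbitrary orders.

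\subsection{The method}

Each isomorphism $Z \cong X + Y$ marks a cut in $Z$. We repeatedly declare a class of orders to be small, and pass to the small neighborhoods of the marked cuts. These satisfy a system with the same number of sums as before, so only finitely many patterns of isomorphism can occur. What is discarded at each stage is described by a discrete word, a shuffle, or a word indexed by an interval of $\R$. The descent may be transfinite. We show that its limit stages are governed by two finite conditions, and that conversely any formal descent satisfying these conditions can be reversed to build a solution.

Words indexed by real intervals solve more equations than finite words do. For example, $XaY = YbX$ has no solution in finite words when $a \neq b$, but it has one coming from an irrational rotation. This is the phenomenon behind the insufficient representations of \cite[Section 9]{EP}. We treat it separately in Section \ref{section:real}.

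Several ingredients have precedents. Coloring branches by their classes under eventual equality, and coloring the line by cosets to make it rigid, are adapted from \cite[Sections 9 and 13]{EP}. Keeping the number of triangles fixed along a hierarchy is an idea of Delzant and Potyagailo \cite{DP}. Our runs are those of B\"uchi's automata on ordinals \cite{Buchi}, and Lemma \ref{lem:reach} is the usual saturation argument for them (cf. \cite{DR}). Theorem \ref{thm:trichotomy} parallels the classification of primitive ordered permutation groups (cf. \cite{McCleary}), and its length function is built like Haar measure. Section \ref{section:real} uses Durand's return words \cite{Durand} in the spirit of Je\.z's recompression \cite{Jez}. Its first case corresponds to the axial case for systems of isometries \cite{GLP}.

\subsection{Organization of the paper}

In Section \ref{section:notation} we fix notation and restate the problem in terms of states. In Section \ref{section:runs} we define runs and build linear orders from them. In Section \ref{section:ideals} we describe a single level of the descent, and in Section \ref{section:real} we study equations in real words. In Section \ref{section:effective} we define a computable set of moves, and in Section \ref{section:complete} we show that these moves suffice. The main theorems are deduced in Section \ref{section:conclusion}.

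\section{Notation and basic terminology}\label{section:notation}

\subsection{Orders}

We follow the notation of \cite{EP}. The relations $X \leqslant_{init} Y$, $X \leqslant_{fin} Y$ and $X \leqslant_{conv} Y$ mean that $X$ is isomorphic to an initial segment, a final segment, or an interval of $Y$. The cuts of $X$, including its endcuts, form a complete linear order $\Cut(X)$. For cuts $c$ and $d$, in either order, $[c, d]$ is the interval of points between them. The \textit{discrete} orders are the finite orders, $\omega$, $\omega^*$ and $\Z$. We will use the following consequence of Theorem \ref{thm:lindenbaum}.(i.), which is \cite[3.3]{LT}:
\begin{equation}\label{eq:CSB}
\textrm{if $X \leqslant_{init} Y$ and $Y \leqslant_{fin} X$, then $X \cong Y$.}
\end{equation}

Two nonempty orders have the same \textit{initial germ} if they have isomorphic nonempty initial segments. \textit{Final germs} are defined symmetrically. Isomorphisms of colored or labelled orders are required to preserve colors and labels.

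\subsection{Words}

Let $\Lambda$ be $\Z$ or $\R$. A \textit{$\Lambda$-word} is a function from an interval of $\Lambda$ to a set of letters. Words that differ by a translation are regarded as equal. A \textit{factor} is a restriction to a subinterval. A real word is \textit{open} if its domain is a nonempty bounded open interval. Two nonempty real words may be concatenated when exactly one of them contains the position at which they meet. A letter is a word with one position, so $XaY$ is an open word whenever $X$ and $Y$ are.

We write $q^{\omega}$ for $qqq\cdots$ and ${}^{\omega}p$ for $\cdots ppp$. A word $w$ has \textit{period} $d > 0$ if $w(s) = w(s + d)$ whenever both sides are defined.

\begin{lem}\label{lem:periods}
\phantom{.}
\begin{itemize}
\item[i.] If a real word has period $d$, and has an open factor of length greater than $d + d'$ with period $d'$, then it has period $d'$.
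\item[ii.] For bounded words $s$ and $q$ with $q$ nonempty, $sq^{\omega} = q^{\omega}$ if and only if $sq = qs$. If this holds and $s$ is nonempty, then $s^{\omega} = q^{\omega}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i.): Any two positions at distance $d'$ can be moved into the factor by a common multiple of $d$.

For (ii.): If $sq^{\omega} = q^{\omega}$, then $sq$ and $qs$ are prefixes of $q^{\omega}$ of the same length, and $s^k$ is a prefix of $q^{\omega}$ for every $k$. Conversely, $sq = qs$ gives $sq^k = q^ks$ for every $k$.
\end{proof}

\begin{thm}\label{thm:DGH}
(Diekert, Guti\'errez and Hagenah; \cite{DGH}) The following is decidable in polynomial space. Given a finite alphabet and a Boolean combination of word equations with constants and of constraints $X \in L$, each $L$ specified by a finite automaton, is there a solution in finite words?
\end{thm}

\subsection{Diagrams and states}

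Fix $t \in \omega$, and let $N$ be the set of formal indices $0$, $1$, and $x_i, y_i, z_i$ for $i < t$.

\begin{defn}
A \textit{diagram} is a family of orders $(Z_n)_{n \in N}$ such that $Z_0 = 0$, $Z_1 = 1$ and $Z_{z_i} \cong Z_{x_i} + Z_{y_i}$ for all $i < t$. A \textit{state} is an equivalence relation on $N$. The state \textit{of} a diagram is $\{(n, m): Z_n \cong Z_m\}$. A state is \textit{realizable} if it is the state of a diagram, and \textit{terminal} if it is the state of a diagram of discrete orders.
\end{defn}

We write $[n]$ and $[n]'$ for the classes of $n$ in states $E$ and $E'$.

It is decidable in polynomial space whether a state is terminal. Indeed, once we specify which $Z_n$ are empty, finite, $\omega$, $\omega^*$ and $\Z$, what remains is a system of linear equations and inequations over the natural numbers.

Given an additive law, take one triple $x_i, y_i, z_i$ for each variable and one for each occurrence of $+$, and let $z_i$ name that variable or sum. Consider the states in which $x_i$ and $y_i$ are equivalent to the names of the two summands whenever $z_i$ names a sum, and in which the Boolean combination comes out false. The law fails if and only if one of these states is realizable. So our task is to decide realizability.

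\section{Runs and their realizations}\label{section:runs}

In this section we define the formal descents mentioned in the introduction, and show that each one produces a diagram.

\subsection{Steps, moves and runs}

A \textit{template} over a state $E'$ is a colored linear order whose cuts are labelled by $E'$-classes. It should be read as an instruction to fill each cut with an order of the indicated class.

\begin{defn}\label{def:step}
A \textit{step} from $E$ to $E'$ consists of a template $W_C$ over $E'$ for each $E$-class $C$, and a cut $p_n$ of $W_{[n]}$ with label $[n]'$ for each $n \in N$. Let $W_n^{<}$ and $W_n^{>}$ consist of the points and labelled cuts of $W_{[n]}$ strictly to the left and right of $p_n$. We require:
\begin{itemize}
\item[i.] $W_{[0]}$ and $W_{[1]}$ have no points;
\item[ii.] $p_{x_i}$ is the last cut of its template, $p_{y_i}$ is the first cut of its template, $W^{<}_{z_i} \cong W^{<}_{x_i}$, and $W^{>}_{z_i} \cong W^{>}_{y_i}$;
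\item[iii.] $W_C \not\cong W_D$ whenever $C \neq D$.
\end{itemize}
Indices $n$ and $m$ are \textit{together} in the step if $[n] = [m]$ and $p_n = p_m$. They are \textit{parallel} if $W_n^{<} \cong W_m^{<}$ and $W_n^{>} \cong W_m^{>}$.
\end{defn}

\begin{defn}\label{def:run}
A \textit{move} is a quadruple $(E, E', T, P)$ of equivalence relations on $N$. It is \textit{sound} if it is \textit{witnessed} by a step from $E$ to $E'$, meaning that $T$ contains all pairs that are together and $P$ contains all pairs that are parallel.

A \textit{run} from $E_0$ to $E_{\Theta}$, where $\Theta$ is an ordinal, consists of states $E_{\alpha}$ for $\alpha \leq \Theta$ and moves $(E_{\alpha}, E_{\alpha+1}, T_{\alpha}, P_{\alpha})$ for $\alpha < \Theta$, such that for each limit $\lambda \leq \Theta$:
\begin{itemize}
\item[(L1)] if $(n, m) \in T_{\alpha}$ for all large $\alpha < \lambda$, then $(n, m) \in E_{\lambda}$;
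\item[(L2)] if $(n, m) \in P_{\alpha}$ for all large $\alpha < \lambda$ and $(n, m) \in E_{\lambda}$, then $(n, m) \in E_{\alpha}$ for all large $\alpha < \lambda$.
\end{itemize}
\end{defn}

\subsection{The realization theorem}

\begin{thm}\label{thm:realization}
If there is a run of sound moves from $E$ to a terminal state, then $E$ is realizable. If the run is countable and its moves are witnessed by templates with at most $2^{\aleph_0}$ cuts, then the orders realizing $E$ may be taken of cardinality at most $2^{\aleph_0}$.
\end{thm}

\begin{proof}
Fix a witnessing step for each move, and mark the data of the $\beta$th step with the index $\beta$. For each $E_{\Theta}$-class $C$, let $D_C$ be the corresponding order in a diagram of discrete orders with state $E_{\Theta}$. We first realize $E = E_0$ by colored orders.

\underline{The construction}: Fix $\alpha \leq \Theta$ and an $E_{\alpha}$-class $C$. We consider sequences $(C_{\beta}, q_{\beta})_{\alpha \leq \beta < \gamma}$, where $q_{\beta}$ is a cut of $W^{\beta}_{C_{\beta}}$, and we call $\gamma$ the \textit{height}. A sequence of limit height $\lambda > \alpha$ \textit{follows} $n$ if $(C_{\beta}, q_{\beta}) = ([n]_{\beta}, p_n^{\beta})$ for all large $\beta < \lambda$.

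We define \textit{nodes} and their \textit{classes} by recursion. The empty sequence is a node of height $\alpha$ and class $C$. If a node has height $\beta < \Theta$ and class $C_{\beta}$, then appending $(C_{\beta}, q)$, for any cut $q$ of $W^{\beta}_{C_{\beta}}$, gives a node whose class is the label of $q$. Suppose a sequence has limit height $\lambda > \alpha$ and all of its proper initial parts are nodes. If it follows some $n$, it is a node of class $[n]_{\lambda}$. This does not depend on $n$, by (L1). Otherwise we call it a \textit{stray}.

The colored order $\|C\|_{\alpha}$ has three kinds of points, with disjoint sets of colors:
\begin{itemize}
\item[a.] pairs $(\nu, a)$, where $\nu$ is a node of height $\beta < \Theta$ and class $C'$, and $a$ is a point of $W^{\beta}_{C'}$, colored by $\beta$ together with the color of $a$;
\item[b.] strays, colored by their height together with their class under eventual equality of sequences of that height;
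\item[c.] pairs $(\nu, a)$, where $\nu$ is a node of height $\Theta$ and class $C'$, and $a \in D_{C'}$, colored black.
\end{itemize}
We order the points lexicographically, using the natural order on the points and cuts of each template. The points extending a node of height $\beta$ and class $C'$ form an interval isomorphic to $\|C'\|_{\beta}$. In particular, for $\beta < \Theta$, the order $\|C'\|_{\beta}$ is obtained from $W^{\beta}_{C'}$ by filling each cut with label $C''$ by $\|C''\|_{\beta+1}$.

\underline{The sums}: Put $Z_n = \|[n]_0\|_0$. The sequence $([n]_{\beta}, p_n^{\beta})_{\beta < \Theta}$ is a node. Sorting the points by the stage at which they leave it gives
\[
Z_n \cong (L_n^0 + L_n^1 + \cdots) + D_{[n]_{\Theta}} + (\cdots + R_n^1 + R_n^0),
\]
where the sums run over $\beta < \Theta$, and $L_n^{\beta}$ and $R_n^{\beta}$ are the filled versions of $W_n^{\beta, <}$ and $W_n^{\beta, >}$. By Definition \ref{def:step}.(i.) and (ii.), $Z_0$ is empty, $Z_1$ is one black point, and $Z_{z_i} \cong Z_{x_i} + Z_{y_i}$.

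\underline{The non-isomorphisms}: Suppose $C_0 \neq C_0'$ are $E_0$-classes and $f: \|C_0\|_0 \rightarrow \|C_0'\|_0$ is an isomorphism. We build two sequences $(C_{\beta}, q_{\beta})$ and $(C'_{\beta}, q'_{\beta})$. At each height $\beta \leq \Theta$ they will be nodes of distinct classes $C_{\beta} \neq C_{\beta}'$, and $f$ will map the interval of points extending the first onto the interval of points extending the second. At height $\Theta$ this gives $D_{C_{\Theta}} \cong D_{C_{\Theta}'}$, a contradiction.

Suppose we have reached height $\beta < \Theta$. Since $f$ preserves the points of kind (a.) and height $\beta$, it induces an isomorphism $g_{\beta}$ between the colored orders underlying $W^{\beta}_{C_{\beta}}$ and $W^{\beta}_{C'_{\beta}}$. It carries the filling of each cut $q$ onto the filling of $g_{\beta}(q)$. By Definition \ref{def:step}.(iii.) there is a \textit{mismatch}, that is, a cut $q$ whose label differs from that of $g_{\beta}(q)$. We let $q_{\beta}$ be a mismatch and $q'_{\beta} = g_{\beta}(q_{\beta})$, choosing as follows.

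For $n \in N$, let $s_n(\beta)$ be the least $\delta \leq \beta$ such that $(C_{\gamma}, q_{\gamma}) = ([n]_{\gamma}, p_n^{\gamma})$ whenever $\delta \leq \gamma < \beta$. The \textit{leader} at $\beta$ is the index $n$ for which $s_n(\beta)$ is least, ties being broken by a fixed ordering of $N$. If possible, we choose $q_{\beta}$ so that $(C_{\beta}, q_{\beta}) \neq ([n]_{\beta}, p_n^{\beta})$ for the leader $n$.

Now let $\lambda$ be a limit. The map $f$ carries the intersection of the first chain of intervals onto the intersection of the second. Each intersection is either a single stray of height $\lambda$, or the interval above a node of height $\lambda$, which contains no stray of that height. So if one of our sequences is a stray, both are, and they have the same color. They are then eventually equal, contrary to $C_{\beta} \neq C'_{\beta}$. Hence both are nodes.

If the first sequence does not follow an index $k$, then $s_k(\beta)$ tends to $\lambda$. If it does, then $s_k(\beta)$ is eventually constant. So one index $n$, which the first sequence follows, is the leader at all large $\beta < \lambda$. By our rule, $p_n^{\beta}$ is the only mismatch at all large $\beta$. Let the second sequence follow $m$. For large $\beta$, the map $g_{\beta}$ shows that $n$ and $m$ are parallel, while $[n]_{\beta} \neq [m]_{\beta}$. By (L2), $[n]_{\lambda} \neq [m]_{\lambda}$, and the construction continues.

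\underline{Removing the colors}: Index the colors other than black by ordinals $\xi$. Replace each point of color $\xi$ by
\[
B_{\xi} = 2 + \mathbb{Q} + (\omega^2 + \xi) + \mathbb{Q} + 2,
\]
and leave the black points alone. This preserves sums, isomorphisms, $Z_0$ and $Z_1$.

Two black points with different nodes are separated by a point of kind (a.), so every all-black interval is discrete. After the replacement, therefore, a scattered interval is a singleton, or lies in a middle piece $\omega^2 + \xi$, or embeds in $2 + D + 2$ with $D$ discrete. So the middle pieces are exactly the maximal scattered intervals that embed $\omega^2$, and their types determine $\xi$. There is exactly one interval of type $2 + \mathbb{Q}$ immediately before a middle piece, and exactly one of type $\mathbb{Q} + 2$ immediately after it. Thus an isomorphism of the new orders maps copies of $B_{\xi}$ to copies of $B_{\xi}$, and so induces an isomorphism of the colored orders. We have obtained a diagram with state $E$.

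Under the additional hypotheses there are at most $2^{\aleph_0}$ sequences and colors, and we may take every $\xi < 2^{\aleph_0}$. This gives the bound on cardinality.
\end{proof}

\subsection{Searching for runs}

\begin{lem}\label{lem:reach}
Given a set $\mathcal{M}$ of moves, one can compute in time $2^{t^{O(1)}}$ the pairs of states that are joined by a run with moves in $\mathcal{M}$. Every such pair is joined by a countable run with moves in $\mathcal{M}$.
\end{lem}

\begin{proof}
The \textit{summary} of the part of a run from $\alpha$ to $\beta > \alpha$ is
\[
\Big(E_{\alpha},\ E_{\beta},\ \bigcap T_{\gamma},\ \bigcap P_{\gamma},\ \bigcap E_{\gamma}\Big),
\]
where the intersections are over $\alpha \leq \gamma < \beta$. Let $\mathcal{S}$ be the least set of quintuples that contains the summaries of single moves in $\mathcal{M}$, is closed under the evident composition, and is closed under the following rule: if $(E, E, T, P, H) \in \mathcal{S}$, and $E'$ is a state with $T \subseteq E'$ and $P \cap E' \subseteq H$, then $(E, E', T, P, H) \in \mathcal{S}$. There are $2^{O(t^2)}$ quintuples, so $\mathcal{S}$ can be computed in the stated time. Each member of $\mathcal{S}$ is the summary of a countable run, since the rule corresponds to repeating a run $\omega$ times.

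Conversely, given a run with moves in $\mathcal{M}$, we show by induction on $\beta$ that all summaries ending at $\beta$ lie in $\mathcal{S}$. The successor case is clear. Let $\lambda$ be a limit and $\alpha < \lambda$. By finiteness, the three intersections over $[\alpha_1, \lambda)$ are the same for all large $\alpha_1 < \lambda$. Choose such an $\alpha_1 > \alpha$ whose state recurs cofinally in $\lambda$. Then choose $\alpha_2 \in (\alpha_1, \lambda)$ with the same state, and so large that the intersections over $[\alpha_1, \alpha_2)$ equal those over $[\alpha_1, \lambda)$. By (L1) and (L2) the rule applies to the summary from $\alpha_1$ to $\alpha_2$ and the state $E_{\lambda}$. It yields the summary from $\alpha_1$ to $\lambda$, which we compose with the summary from $\alpha$ to $\alpha_1$.
\end{proof}

\section{Ideals of linear orders}\label{section:ideals}

In this section we describe what a linear order looks like when its small intervals are condensed.

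\begin{defn}
An \textit{ideal} is a class of orders that contains the finite orders and is closed under isomorphism, intervals and finite sums. The ideal of finite orders is denoted $\F$.
\end{defn}

The ideal generated by $G$ consists of the finite sums of finite orders and intervals of $G$. Every finitely generated ideal has a single generator. All ideals below lie in a finitely generated one, which contains only a set of order types.

For an ideal $\I$ and cuts $c, d$ of an order $X$, write $c \sim_{\I} d$ if $[c, d] \in \I$. This is a convex equivalence relation on $\Cut(X)$. The \textit{block} of a class is the union of the intervals $[c, d]$ with $c$ and $d$ in the class. Blocks may be empty, and need not belong to $\I$. Since $1 \in \I$, the order $X$ is the sum of its blocks.

\subsection{A trichotomy}

For the rest of this section, $\J \neq \F$ is an ideal generated by an order $G$, and $\I$ is maximal among the ideals properly contained in $\J$. Such an $\I$ exists by Zorn's lemma. An order is \textit{big} if it lies in $\J \setminus \I$, and \textit{class} means $\sim_{\I}$-class. By maximality:
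\begin{equation}\label{eq:cover}
\parbox{0.82\textwidth}{if $B$ is big, then every $X \in \J$ is a finite sum of members of $\I$ and big orders that embed convexly in $B$.}
\end{equation}

\begin{thm}\label{thm:trichotomy}
One of the following holds.
\begin{itemize}
\item[(D)] Every $X \in \J$ has finitely many classes.
\item[(R)] Every big order is a sum of two big orders, and there is an additive, isomorphism invariant function $\ell: \J \rightarrow [0, \infty)$ that vanishes exactly on $\I$.
\item[(S)] Every big order is a sum of two big orders, and some big order $S$ embeds convexly in every big order.
\end{itemize}
\end{thm}

\begin{proof}
If some big order has exactly two classes, then (D) holds by \eqref{eq:cover}. Otherwise every big order is a sum of two, and hence of arbitrarily many, big orders.

Let $(X : B)$ be the least possible number of big summands in \eqref{eq:cover}. Then
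\[
(X + Y : B) \leq (X : B) + (Y : B) \leq (X + Y : B) + 1.
\]
Suppose there are big orders $B_k$ with $(G : B_k) \rightarrow \infty$. Let $\ell(X)$ be the limit of $(X : B_k)/(G : B_k)$ along a nonprincipal ultrafilter. It is finite because $G$ generates $\J$, and it is additive by the displayed inequalities. Its kernel is an ideal that contains $\I$ and omits $G$, so it equals $\I$. Thus (R) holds.

Suppose instead that $(G : B) \leq M$ for all big $B$. Write $G = G_0 + \cdots + G_{2M}$ with every $G_i$ big. Given $B$, decompose $G$ as in \eqref{eq:cover} with at most $M$ big summands. Some $G_i$ has no endcut of a big summand in its interior. Being big, it lies inside a big summand. Thus every big order convexly embeds some $G_i$.

Let $S$ be minimal among the $G_i$ in the quasi-order $\leqslant_{conv}$. Given a big $B$, by \eqref{eq:cover} some big interval $B'$ of $S$ embeds convexly in $B$. Some $G_j$ embeds convexly in $B'$, and minimality gives $S \leqslant_{conv} G_j \leqslant_{conv} B$. Thus (S) holds.
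\end{proof}

In case (S), call an order \textit{plain} if it is big and embeds convexly in $S$.

\begin{lem}\label{lem:plain}
Suppose (S) holds.
\begin{itemize}
\item[i.] Two plain orders with isomorphic big initial segments and isomorphic big final segments are isomorphic.
\item[ii.] If $X_1 + X_2$ and $X_2 + X_3$ are plain and $X_2$ is big, then $X_1 + X_2 + X_3$ is plain.
\end{itemize}
\end{lem}

\begin{proof}
Let $X = A + X'$ be plain with $A$ big. Then $A \cong A_1 + X + A_2$ for some $A_1, A_2$, so $X \cong A_1 + X + (A_2 + X')$. By Theorem \ref{thm:lindenbaum}.(i.), $X \cong A_1 + X$. Hence $X \leqslant_{init} A$. This observation, its mirror image, and \eqref{eq:CSB} give (i.). It also gives $X_2 + X_3 \leqslant_{init} X_2$, from which (ii.) follows.
\end{proof}

\subsection{The word of a zone}

A \textit{$\J$-zone} is a block $Z$ of $\sim_{\J}$ in some order. Its \textit{proper} cuts are the cuts in the defining $\sim_{\J}$-class. Only an endcut can fail to be proper, and an endcut of a nonempty zone is proper exactly when some nonempty segment at that end lies in $\J$. Hence isomorphisms of zones preserve proper cuts. These definitions and remarks apply to every ideal.

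Let $Q(Z)$ be the ordered set of $\sim_{\I}$-classes of proper cuts of $Z$. In cases (R) and (S), no big order has exactly two classes. So in these cases a class that is not last contains the right endcut $d$ of its block, and $[d, d']$ is big for every proper cut $d' > d$. The same holds on the left.

The \textit{letter} of $q \in Q(Z)$ is the triple $(\gamma^-, K, \gamma^+)$ defined as follows. The entry $K$ is the order type of the block of $q$. If $q$ is the last class, $\gamma^+$ is a special symbol $\bot$. Otherwise $\gamma^+$ is a fixed symbol $*$ in case (D), and is the initial germ of the part of $Z$ following the block in cases (R) and (S). The entry $\gamma^-$ is defined symmetrically.

In case (D), $Q(Z)$ is an interval of $\Z$, and the letters form a $\Z$-word.

In case (R), the signed length $\pm \ell([c_0, c])$ from a fixed proper cut $c_0$ identifies $Q(Z)$ with a subset of $\R$. There are big orders of arbitrarily small length, so by \eqref{eq:cover} this subset is dense in its convex hull. Since $\Cut(Z)$ is complete, it is an interval. The letters therefore form an $\R$-word.

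In case (S), call $q$ \textit{erased} if some plain interval has its endcuts in classes strictly before and after $q$, and \textit{retained} otherwise. This depends only on the letter of $q$. By \eqref{eq:cover} applied to $S$, only finitely many retained classes lie between any two classes. So the letters of the retained classes form a $\Z$-word, possibly empty. In cases (D) and (R) we regard all classes as retained.

If $Q(Z)$ has no last element, we place after this word an \textit{end letter} $(*, \tau, \bot)$, where $\tau$ is the final germ of $Z$. We do likewise on the left. The result is denoted $w(Z)$.

\begin{lem}\label{lem:reading}
Let $Z$ and $Z'$ be $\J$-zones.
\begin{itemize}
\item[i.] If $w(Z) = w(Z')$, then $Z \cong Z'$.
\item[ii.] Suppose $q \in Q(Z)$ and $q' \in Q(Z')$ have the same $\gamma^+$, and the parts of $w(Z)$ and $w(Z')$ to their right are equal. Then the parts of $Z$ and $Z'$ to the right of their blocks are isomorphic. The symmetric statement holds on the left.
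\item[iii.] In case (R), if $q$ and $q'$ have the same $\gamma^+ \neq \bot$, then the words agree for a positive distance to their right, and symmetrically on the left.
\item[iv.] In case (R), every open factor of $w(Z)$ can be divided at finitely many positions into factors of any given open factor of $w(Z')$.
\end{itemize}
\end{lem}

\begin{proof}
A convex embedding preserves lengths and the letters of interior classes. This gives (iii.), and together with \eqref{eq:cover} it gives (iv.). In cases (D) and (R), statements (i.) and (ii.) hold because a zone is the sum of its blocks.

Assume (S). Suppose that only erased classes lie between $q_1 < q_2$, and let $M$ be the interval between their blocks. Write $M$ as a finite sum of plain orders and nonempty members of $\I$. The first and last summands are big, and hence plain. Consecutive plain summands meet in an erased class, which has a plain neighborhood overlapping each of them in a big interval. By Lemma \ref{lem:plain}.(ii.), $M$ is plain. By Lemma \ref{lem:plain}.(i.), its type is determined by $\gamma^+$ of $q_1$ and $\gamma^-$ of $q_2$.

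It remains to consider an end at which all classes are eventually erased. The two zones then have the same end letter, and hence isomorphic final segments. Choose corresponding classes $q_2$ and $q_2'$ in the interiors of these segments, beyond all retained classes and beyond $q$ and $q'$. They have the same letter, and the parts of the zones from their blocks onward are isomorphic. Do the same on the left if necessary. What remains of each zone consists of blocks and of intervals $M$ as above, and these match.
\end{proof}

\section{Equations in real words}\label{section:real}

A \textit{real system} is a finite set of equations $Z_j = X_j a_j Y_j$, $j \in J$, where the $a_j$ are letters and the $X_j, Y_j, Z_j$ are unknowns, not necessarily distinct. A \textit{real solution} assigns to each unknown an open word, its \textit{value}, over any alphabet. The solution is \textit{minimal} if every value can be divided at finitely many positions into factors of any given open factor of any value. By Lemma \ref{lem:reading}.(iv.), the solutions we will meet are minimal.

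\begin{thm}\label{thm:real}
There is a class of real systems, which we call \textit{admissible}, such that:
\begin{itemize}
\item[i.] admissibility is decidable in polynomial space;
\item[ii.] every admissible system has a real solution;
\item[iii.] every system with a minimal real solution is admissible.
\end{itemize}
\end{thm}

\subsection{Frames}

A \textit{frame} consists of an alphabet $B \subseteq \{0, \ldots, 5|J|\}$, divided into a nonempty set of \textit{ordinary} letters and a set of \textit{exceptional} letters, and for each $j$ a word $\theta_j = \theta_j^- b_j \theta_j^+$ over $B$ of length at most $5$, with a distinguished letter $b_j$. It is \textit{initial} if there are nonempty finite words $U_X$ over $B$, one for each unknown $X$, with $U_{Z_j} = U_{X_j} \theta_j U_{Y_j}$ for all $j$.

A \textit{refinement} from this frame to a second one, whose data we mark with primes, consists of a substitution $\sigma$ of words over $B'$ for the letters of $B$, and words $\xi_j, \zeta_j, \pi_X, \varsigma_X$ over $B'$, such that:
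\begin{itemize}
\item[(R1)] $\sigma(b_j) = \xi_j \theta_j' \zeta_j$, and $\zeta_j$ is nonempty;
\item[(R2)] $\varsigma_{X_j} = \sigma(\theta_j^-)\xi_j$, \ $\pi_{Y_j} = \zeta_j \sigma(\theta_j^+)$, \ $\pi_{Z_j} = \pi_{X_j}$, \ and $\varsigma_{Z_j} = \varsigma_{Y_j}$;
\item[(R3)] if $b_i = b_j$ and $a_i \neq a_j$, then $\xi_i\theta_i'$ is a prefix of $\xi_j$, or $\xi_j\theta_j'$ is a prefix of $\xi_i$;
\item[(R4)] each $\sigma(b)$ contains every ordinary letter of $B'$ at least twice. It has at most one occurrence of an exceptional letter, and none if $b$ is ordinary.
\end{itemize}

The system is \textit{admissible} if it has a solution in finite, possibly empty, words, or if there is an infinite sequence of frames, beginning with an initial one, in which each frame has a refinement to the next.

By Theorem \ref{thm:DGH}, initial frames and the existence of refinements are recognized in polynomial space. Frames have descriptions of polynomial size, and an infinite sequence exists exactly when a cycle is reachable from an initial frame. This proves Theorem \ref{thm:real}.(i.).

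\subsection{Building a real solution}

\begin{proof}[Proof of Theorem \ref{thm:real}.(ii.)]
A solution in finite words gives a real one: put its letters at the integer positions and a default letter elsewhere.

So suppose we have an infinite sequence of frames with alphabets $B_k$, and refinements between them marked with the index $k$. Using a single refinement for each pair of frames, we may assume that all words in the refinements have bounded length.

We first find positive weights $\mu$ on the letters of each $B_k$, extended additively to words, such that $\mu(b) = \mu(\sigma^k(b))$ and the weights on $B_k$ are $O(2^{-k})$. For each $n$, give equal weights to the ordinary letters of $B_n$, pull them back to earlier ordinary letters, and scale so that the total on $B_0$ is $1$. By (R4), the total on $B_k$ is at most $2^{-k}$. Take a subsequential limit as $n \rightarrow \infty$. The limiting totals are all nonzero, since the total on $B_0$ is, and so (R4) makes every ordinary weight positive. An exceptional letter determines a single chain of exceptional letters at later levels. Its weight is the sum of the ordinary weights that split off along the chain, and this series is $O(2^{-k})$.

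Put $\pre_k(X) = \sum_{i \geq k} \mu(\pi_X^i)$ and $\suf_k(X) = \sum_{i \geq k} \mu(\varsigma_X^i)$. By (R1) and (R2),
\begin{equation}\label{eq:theta}
\sigma^k(\theta_j^k) = \varsigma^k_{X_j}\, \theta_j^{k+1}\, \pi^k_{Y_j}, \quad \textrm{and so} \quad \mu(\theta_j^k) = \suf_k(X_j) + \pre_k(Y_j).
\end{equation}
Let $U_X^0$ witness that the first frame is initial, and put $U_X^{k+1} = \pi_X^k\, \sigma^k(U_X^k)\, \varsigma_X^k$. Then $U^k_{Z_j} = U^k_{X_j}\theta^k_j U^k_{Y_j}$ for all $k$. The positive number
\[
\ell(X) = \pre_k(X) + \mu(U_X^k) + \suf_k(X)
\]
does not depend on $k$, and $\ell(Z_j) = \ell(X_j) + \ell(Y_j)$.

Tile $[\pre_k(X), \ell(X) - \suf_k(X))$ by half-open intervals, one of length $\mu(b)$ for each letter $b$ of $U_X^k$ in turn. Every $s \in (0, \ell(X))$ lies in a tile for all large $k$. Its \textit{address} at level $k$ is the letter of this tile together with the distance of $s$ from the left end of the tile. A position of $X_j$ or $Y_j$ has the same address as the corresponding position of $Z_j$ at all large levels.

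Let $c_j$ be the position $\ell(X_j)$ of $Z_j$. Since $\zeta_j^k$ is nonempty, $\pre_k(Y_j) > 0$. So by \eqref{eq:theta}, $c_j$ lies in one of the tiles of $\theta_j^k$ at every level. By (R1) and (R2), its address at level $k$ therefore consists of $b_j^k$ and a number in $[\mu(\xi_j^k), \mu(\xi_j^k\theta_j^{k+1}))$. By (R3), if $a_i \neq a_j$ then $c_i$ and $c_j$ have different addresses at every level.

Give a position the letter $a_j$ if its addresses eventually equal those of $c_j$, and a default letter if there is no such $j$. This is well defined and solves the system.
\end{proof}

\subsection{Analyzing a minimal solution}

\begin{proof}[Proof of Theorem \ref{thm:real}.(iii.)]
Fix a minimal solution. All factors below are factors of its values. Let $c_j$ be the position of $a_j$ in $Z_j$.

\underline{Case (1.)}: Some open factor has arbitrarily small periods. Extend it, using one small period, to a word $\Omega$ on all of $\R$. By Lemma \ref{lem:periods}.(i.), the group $G$ of translations preserving $\Omega$ is dense. Consequently two equal open factors of $\Omega$ differ by a translation in $G$.

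Call a position of a value \textit{singular} if no neighborhood of it is a factor of $\Omega$. By minimality there are finitely many singular positions. On each stretch between singular positions or ends, the alignment with $\Omega$ is locally constant modulo $G$. So the stretch is a factor $\Omega \upharpoonright (s, s')$, where $(s, s')$ is unique up to translation by $G$.

Choose representatives $\phi_1, \ldots, \phi_m$ for the cosets of $G$ that contain such endpoints. Each stretch has a unique \textit{code} $(i, i', g)$ with $g \in G$, corresponding to the interval $(\phi_i, \phi_{i'} + g)$. If $c_j$ is singular, then the stretches of $Z_j$ are those of $X_j$ followed by those of $Y_j$. If it is not, then the last stretch of $X_j$ and the first stretch of $Y_j$ have codes of the form $(i, i', g)$ and $(i', i'', g')$. They merge into a stretch with code $(i, i'', g + g')$, and $a_j = \Omega(\phi_{i'})$.

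The finitely many $g$ that occur generate a free abelian group $G_0$. By approximating a basis, choose a homomorphism $h: G_0 \rightarrow \mathbb{Q}$ close to the inclusion. Then choose rationals $\phi_i'$ close to the $\phi_i$ and distinct modulo the discrete group $h(G_0)$. We can do this so that $\phi_i' < \phi'_{i'} + h(g)$ for every code $(i, i', g)$. Let $\Omega'$ have the letter $\Omega(\phi_i)$ on $\phi_i' + h(G_0)$ and a default letter elsewhere. Replace each stretch with code $(i, i', g)$ by $\Omega' \upharpoonright (\phi_i', \phi'_{i'} + h(g))$, and keep the singular letters. The equations still hold, and all lengths are now rational. Reading only the positions that are multiples of $1/D$, for a common denominator $D$ of the lengths, gives a solution in finite words.

\underline{Case (2.)}: No open factor has arbitrarily small periods. Then each open factor occurs only finitely often in each value. Say that two positions are \textit{alike} if some neighborhoods centered at them are equal words. Only countably many positions are like a given one. Call a position \textit{recurrent} if every open factor contains a position like it. By minimality, applied to the open factors with rational endpoints, all but countably many positions are recurrent. Fix a recurrent position $s_*$ that is not like any $c_j$. Let $\Omega_r$ be the factor on $(s_* - r, s_* + r)$.

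Call $r$ \textit{good} if $\Omega_r$ has no period less than $r/2$. There are arbitrarily small good $r$. Otherwise, for some $r_0$, each $\Omega_{r_0/2^k}$ has a period less than $r_0/2^{k+1}$. Repeated use of Lemma \ref{lem:periods}.(i.) shows that these are all periods of $\Omega_{r_0}$, contrary to the case hypothesis.

For good $r$, an \textit{$r$-marker} in a value is the center of an occurrence of $\Omega_r$. Markers are at least $r/2$ apart, and no $c_j$ is a marker. Since $s_*$ is recurrent, the gaps between markers, and between markers and ends, tend to $0$ with $r$. A \textit{return word} is the factor $[s, s')$ between consecutive markers. It determines the factor on $(s - r, s' + r)$, which we call its \textit{context}. If $r' < r$, every $r$-marker is an $r'$-marker. So each $r$-return word $b$ decomposes as a sequence $\sigma(b)$ of $r'$-return words that depends only on $b$.

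Take $r$ small. Let $U_X$ be the sequence of return words between the first and last markers of $X$. A marker of $Z_j$ is a marker of $X_j$ or of $Y_j$ unless it is at distance less than $r$ from $c_j$, and there are at most four such markers. Hence $U_{Z_j} = U_{X_j}\theta_j U_{Y_j}$, where $\theta_j$ consists of at most five return words. Let $b_j$ be the one containing $c_j$. Let $B$ consist of the return words in the $\theta_j$ and the return word $g$ beginning at $s_*$.

Let $F$ be the set of positions like a non-recurrent $c_j$. By minimality $F$ is finite. Call a return word exceptional if it contains a position of $F$. This depends only on the word. For small $r$, no return word contains two positions of $F$, and $\Omega_r$ contains none. Consequently $\theta_j$ is the single exceptional letter $b_j$ if $c_j$ is not recurrent. For small $r$, also, $g$ and all letters of $\theta_j$ for recurrent $c_j$ are ordinary. Renaming the letters gives a frame. It is initial: delete from each $U_X$ the letters outside $B$, and note that $g$ remains if $r$ is small.

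Now fix such an $r$, and form the frame for a much smaller good $r'$. Let $\pi_X$ be the sequence of $r'$-return words from the first $r'$-marker of $X$ to its first $r$-marker, and define $\varsigma_X$ symmetrically. For small $r'$, the factor $\theta_j'$ lies in the interior of $b_j$, and we let $\xi_j$ and $\zeta_j$ be the parts of $\sigma(b_j)$ before and after it. The equations in (R1) and (R2) then hold.

If $b_i = b_j$ and $a_i \neq a_j$, then $c_i$ and $c_j$ are different positions of this return word. So (R3) holds for small $r'$. The contexts of the ordinary letters of $B'$ lie in small neighborhoods of finitely many recurrent positions. So for small $r'$ each of these letters occurs in every $\zeta_j$, and at least twice in $\sigma(b)$ for every $b \in B$. The remainder of (R4) is clear from the definition of exceptional letters. Deleting all letters outside $B'$ preserves these properties, and gives a refinement. Iterating yields the required infinite sequence.
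\end{proof}

\section{Effective moves}\label{section:effective}

In this section we define a computable set of sound moves. We describe the templates by words with periodic ends, and express the requirements on a step by word equations.

\subsection{Presented words}

A \textit{letter over $E'$} is a triple $(\gamma^-, K, \gamma^+)$, where $K$ is an $E'$-class or a color, and each of $\gamma^{\pm}$ is a color or $\bot$. It is \textit{inner} if $\bot$ does not occur in it. A \textit{presented word} is a labelled order
\[
w = (e^-\, {}^{\omega}p)\; u\; (q^{\omega} e^+),
\]
where $p, u, q$ are nonempty bounded $\Lambda$-words, $e^{\pm}$ are letters, and either or both of the bracketed \textit{flanks} may be absent. We require that $w$ have a first and a last letter, that $\gamma^- = \bot$ exactly at the first, and that $\gamma^+ = \bot$ exactly at the last. A factorization of $u$ splits $w$ into a left part and a right part. As before, equality means equality up to translation.

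We will use four relations that are expressed by equations between bounded words. The first two have mirror images for left parts.

\begin{itemize}
\item[i.] Right parts $v$ and $v'$ without flanks \textit{agree} if $v = v'$. Right parts $vq^{\omega}e$ and $v'q^{\omega}e$ \textit{agree} if $v = v's$ or $v' = vs$, for some $s$ with $sq = qs$. By Lemma \ref{lem:periods}.(ii.), this holds exactly when they are equal.
\item[ii.] Two right parts \textit{diverge} if their last letters differ, or if their bounded parts are $ras$ and $ra's'$ for letters $a \neq a'$. They are then unequal.
\item[iii.] A word with both flanks is \textit{periodic} if $pu = us$ and $sq = qs$ for some $s$. By Lemma \ref{lem:periods}.(ii.), this says that $uq^{\omega} = p^{\omega}$.
\item[iv.] An \textit{anchor} of a word with a left flank is a position given by a factorization $u = u'av'$, such that $pu' = u'cs$ for some word $s$ and some letter $c \neq a$.
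\end{itemize}

In (iv.), $u'c$ is a prefix of $p^{\omega}$. So, disregarding $e^-$, the word has the period $d = |p|$ to the left of the anchor $b$, while $w(b) \neq w(b - d)$. The part up to and including $b$ has no period $d'$, for otherwise
\[
w(b) = w(b - d') = w(b - d' - d) = w(b - d).
\]
It follows that a translation between two anchored words matches their anchors, and that an anchored word is not equal to a periodic one.

\subsection{Certificates}

A \textit{certificate} for a move $(E, E', T, P)$ has kind (D), (R) or (S). We put $\Lambda = \R$ in kind (R) and $\Lambda = \Z$ otherwise. In kind (S) it names a nonempty finite set of inner letters as \textit{erased}. In the other kinds no letter is erased. For each $n \in N$ it names a letter $a_n$ with middle entry $[n]'$. Let $\bar{a}_n$ be the empty word if $a_n$ is erased, and $a_n$ otherwise.

The certificate is then a system of equations, in unknown bounded words, that describes a presented word $w_C$ without erased letters for each $E$-class $C$. The system must assert the following, with one alternative selected wherever there is a choice.

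\begin{itemize}
\item[(C1)] For each $n$, a factorization $u_{[n]} = u_n \bar{a}_n v_n$ splits $w_{[n]}$ as $\lambda_n \bar{a}_n \rho_n$. If $a_n$ is erased, $\lambda_n$ and $\rho_n$ are nonempty. Also $w_{[0]} = a_0$ and $w_{[1]} = a_1$.
\item[(C2)] The parts $\rho_{x_i}$ and $\lambda_{y_i}$ are empty, $\lambda_{z_i}$ agrees with $\lambda_{x_i}$, and $\rho_{z_i}$ agrees with $\rho_{y_i}$. The letter $a_{z_i}$ has the same $\gamma^-$ as $a_{x_i}$ and the same $\gamma^+$ as $a_{y_i}$.
\item[(C3)] If $(n, m) \in E \setminus T$ and neither $a_n$ nor $a_m$ is erased, then $u_m = u_n a_n s$ or $u_n = u_m a_m s$ for some $s$.
\item[(C4)] If $(n, m) \notin P$, then $a_n$ and $a_m$ differ in $\gamma^-$ or $\gamma^+$, or $\lambda_n$ and $\lambda_m$ diverge, or $\rho_n$ and $\rho_m$ diverge.
\item[(C5)] If $C \neq D$, then one of the following holds for $w_C$ and $w_D$:
\begin{itemize}
\item[a.] their first letters differ, or their last letters differ;
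\item[b.] neither has a left flank, and they diverge as right parts;
\item[c.] one is periodic and the other has an anchor;
\item[d.] both have anchors, and either the letters there differ, or the parts to their left diverge, or the parts to their right diverge.
\end{itemize}
\end{itemize}

The certificate specifies which flanks are present and all letters mentioned in these conditions. For each unknown it also specifies whether the unknown is empty, a single letter, or longer, which of its end positions it contains, and the letters at those positions. These specifications must be consistent, and must put $\bot$ only where a presented word requires it.

After cancelling the outermost letters of each equation, we are left with equations whose constants are inner, non-erased letters. In kinds (D) and (S) these are equations in finite words, and the certificate is \textit{valid} if they have a solution over the inner, non-erased letters. In kind (R) each side has the form $X_0 a_1 X_1 \cdots a_k X_k$ with the $X_i$ open. By introducing unknowns for the prefixes of the sides, and identifying unknowns, we obtain a real system. The certificate is \textit{valid} if this system is admissible.

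\begin{defn}
A move is \textit{effective} if it has a valid certificate, or is witnessed by a step whose templates have at most two points each.
\end{defn}

\begin{prop}\label{prop:effective}
Effective moves can be recognized in space polynomial in $t$. Every effective move is sound, and is witnessed by templates with at most $2^{\aleph_0}$ cuts.
\end{prop}

\begin{proof}
Up to renaming colors and discarding unmentioned letters (keeping one erased letter in kind (S)), certificates and steps with two-point templates have size polynomial in $t$. So the first claim follows from Theorems \ref{thm:DGH} and \ref{thm:real}.

Take a valid certificate and a solution of its equations. In kind (R) a solution exists by Theorem \ref{thm:real}, and we may assume that its values use only inner letters. We first turn each $w_C$ into a labelled order $\tilde{w}_C$, with a position labelled $a_n$ for each $n \in C$. This will be done so that $\tilde{w}_C \cong \tilde{w}_D$ only if $w_C = w_D$, and so that the parts to the left of the positions of $n$ and $m$ are isomorphic exactly when $\lambda_n = \lambda_m$, and likewise on the right.

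In kind (D), take $\tilde{w}_C = w_C$. Isomorphisms between intervals of $\Z$ are translations.

In kind (R), we first modify the solution. Let $\Lambda_0$ be the countable group generated by the lengths of the values. In each value, with domain $(0, \ell)$, replace the letter at every $s \notin \Lambda_0$ by a new inner letter that names the coset $s + \Lambda_0$. The equations still hold. Take $\tilde{w}_C = w_C$ for the modified solution, with the origin at a boundary between unknowns. A label-preserving isomorphism $f$ between real intervals of these words satisfies $f(s) - s \in \Lambda_0$ for all $s$. Since $f$ is continuous, it is a translation.

In kind (S), let $\Sigma$ be $\mathbb{Q}$ labelled by the erased letters so that each label is dense. Every nonempty open interval of $\Sigma$ is isomorphic to $\Sigma$, by the usual back-and-forth argument. Form $\tilde{w}_C$ by inserting $\Sigma$ between every two consecutive letters of $w_C$. If $a_n$ is erased, let the position of $n$ be a point labelled $a_n$ in the copy of $\Sigma$ between $\lambda_n$ and $\rho_n$, using different points for different $n$. Whether or not $a_n$ is erased, the part to the left of its position is determined by $\lambda_n$, and similarly on the right. Conversely, the original words are recovered by deleting the erased letters.

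Now form $W_C$ by replacing each letter $(\gamma^-, K, \gamma^+)$ of $\tilde{w}_C$ with the following, in order:
\begin{itemize}
\item[--] a point colored $(\gamma^-, \mathrm{left})$, unless $\gamma^- = \bot$;
\item[--] a cut labelled $K$ if $K$ is a class, and otherwise a point colored $(K, \mathrm{middle})$;
\item[--] a point colored $(\gamma^+, \mathrm{right})$, unless $\gamma^+ = \bot$.
\end{itemize}
Label all other cuts $[0]'$, and let $p_n$ be the cut arising from the position of $n$. The letters can be read back from $W_C$. Conditions (C1), (C2) and (C5) give the three requirements of Definition \ref{def:step}. By (C3), pairs that are together lie in $T$. By (C4), parallel pairs lie in $P$. The bound on the number of cuts is clear.
\end{proof}

\section{From diagrams to runs}\label{section:complete}

In this section we prove the converse of Theorem \ref{thm:realization}, using only effective moves.

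Fix a diagram $(Z_n)$, and identify $Z_{z_i}$ with $Z_{x_i} + Z_{y_i}$. We mark a cut $c_n$ in each $Z_n$: the right endcut of $Z_{x_i}$, the left endcut of $Z_{y_i}$, the cut at the $+$ sign in $Z_{z_i}$, and any cut of $Z_0$ and $Z_1$. For an ideal $\I$, let $Z_n^{\I}$ be the block of the $\sim_{\I}$-class of $c_n$. These zones form a diagram, whose state we denote $E(\I)$.

A \textit{matching} for $\I$ is a family of isomorphisms $\phi_{nm}: Z_n^{\I} \rightarrow Z_m^{\I}$, for $(n, m) \in E(\I)$, with $\phi_{mk}\phi_{nm} = \phi_{nk}$. Given a matching and an ideal $\I' \subseteq \I$, write
\[
Z_n^{\I} = L_n + Z_n^{\I'} + R_n.
\]
The \textit{move from $\I$ to $\I'$} is $(E(\I), E(\I'), T, P)$, where
\begin{align*}
T &= \{(n, m) \in E(\I): \phi_{nm}(c_n) \sim_{\I'} c_m\}, \\
P &= \{(n, m): L_n \cong L_m \textrm{ and } R_n \cong R_m\}.
\end{align*}
For $(n, m) \in T$, the map $\phi_{nm}$ restricts to an isomorphism of $Z_n^{\I'}$ with $Z_m^{\I'}$.

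\subsection{Passing to a finitely generated ideal}

\begin{lem}\label{lem:trim}
For every ideal $\I$ and every matching for $\I$, there is a finitely generated ideal $\I' \subseteq \I$ such that the move from $\I$ to $\I'$ is effective.
\end{lem}

\begin{proof}
Let $\tau_n^+$ be $\bot$ if the right endcut of $Z_n^{\I}$ is proper, and the final germ of $Z_n^{\I}$ otherwise. Define $\tau_n^-$ symmetrically. Whenever $\tau_n^+ = \tau_m^+ \neq \bot$, choose proper cuts $d \geq c_n$ and $d' \geq c_m$ beyond which the two zones are isomorphic, and do the same on the left. Let $\I'$ be generated by all of the intervals $[c_n, d]$ and $[c_m, d']$ so obtained, the intervals from each $c_n$ to the proper endcuts of its zone, and the intervals $[\phi_{nm}(c_n), c_m]$. These all lie in $\I$.

By construction $T = E(\I)$. Moreover $\tau_n^+ = \tau_m^+$ implies $R_n \cong R_m$, and similarly on the left. Let $W_{[n]}$ consist of a point colored $(\tau_n^-, \mathrm{left})$, the cut $p_n$ labelled $[n]'$, and a point colored $(\tau_n^+, \mathrm{right})$. We omit a point when its $\tau$ is $\bot$, and label the other cuts $[0]'$. This template depends only on $[n]$. Requirements (i.) and (ii.) of Definition \ref{def:step} are immediate, and parallel pairs lie in $P$. If $W_{[n]} \cong W_{[m]}$, then $(n, m) \in P \cap E(\I')$, so that $Z_n^{\I} \cong Z_m^{\I}$. This is requirement (iii.).
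\end{proof}

\subsection{Passing to a maximal subideal}

\begin{lem}\label{lem:descend}
Suppose $\J \neq \F$ is finitely generated and $\I$ is maximal among the ideals properly contained in $\J$. For every matching for $\J$, the move from $\J$ to $\I$ is effective.
\end{lem}

\begin{proof}
We produce a valid certificate whose kind is the case of Theorem \ref{thm:trichotomy} that holds. Use the matching to identify the zones $Z_n^{\J}$, for $n$ in one $E(\J)$-class $C$, with a single zone. Let $w_C$ be its word. Let $a_n$ be the letter of the $\sim_{\I}$-class of $c_n$, and let $\lambda_n$ and $\rho_n$ be the parts of $w_C$ to the left and right of that class. In every letter, replace a middle entry that is the type of some $Z_m^{\I}$ by $[m]'$, and regard all other entries except $\bot$ as colors. In kind (S), the erased letters of the certificate are the erased $a_n$ and one new inner letter.

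\underline{Presenting the words}: Consider the words $w_C$ that have a given right end letter $e$. Their zones have isomorphic final segments. So these words have a common final part $T_e$ just before $e$, lying strictly beyond all marked classes. In kind (S), if the retained classes are not cofinal, we take $T_e$ empty. Otherwise we take it nonempty and with a first position.

If $T_e$ ends in $q^{\omega}$ for some $q$, we use $q^{\omega}e$ as the right flank of all these words. If not, we delete $T_e$ from all of them, and put $e$ in its place. In this second case $T_e$ is not equal to a proper final part of itself, so it occurs as a final part of each word in only one way. The deletion therefore preserves both equality and inequality, among the words and among their right parts. We treat the left ends in the same way. Each $w_C$ is now a presented word. Its bounded part $u_C$ may be lengthened by copies of $p$ and $q$ to include any finitely many positions of interest.

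We need one observation. Compare two of these words to the right of a pair of positions with the same $\gamma^+ \neq \bot$, or to the right of equal first letters that are not in flanks. If the two right parts are unequal, then they diverge. This is clear for $\Z$-words. For $\R$-words, Lemma \ref{lem:reading}.(iii.) shows that they agree for a positive distance, and that agreement at a position other than the last persists beyond it. So unless the last letters differ, there is a first position of disagreement. The same argument applies on the left, and to the comparison of a word with the periodic continuation of its left flank.

\underline{Checking the conditions}: Condition (C1) is clear. The classes of $Z_{z_i}^{\J}$ are those of $Z_{x_i}^{\J}$ and $Z_{y_i}^{\J}$, with the two marked classes merged and all other letters unchanged. So $\lambda_{z_i} = \lambda_{x_i}$ and $\rho_{z_i} = \rho_{y_i}$. As equal end letters were given equal flanks, (C2) holds.

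If $(n, m) \in E(\J) \setminus T$, then $c_n$ and $c_m$ lie in different classes of their common zone. This gives (C3). If $(n, m) \notin P$, then Lemma \ref{lem:reading}.(ii.) and the observation give (C4).

For (C5), let $C \neq D$. Then $w_C \neq w_D$ by Lemma \ref{lem:reading}.(i.). Suppose (a.) fails. Then either neither word has a left flank, or both have the same left flank $e^-\,{}^{\omega}p$. In the first case the observation gives (b.). In the second, each word is periodic or has a first departure from the period $p$, which is an anchor. They are not both periodic, since they are unequal. If exactly one is, (c.) holds. If neither is, we align their anchors, and the observation gives (d.).

\underline{Validity}: Select the true alternatives, and specify the unknowns as they actually are. The actual words solve the resulting equations. In kinds (D) and (S), replacing every unmentioned letter by one new inner, non-erased letter gives a solution over a finite alphabet. In kind (R), every value is an open factor of the word of a zone. So the solution is minimal by Lemma \ref{lem:reading}.(iv.), and the system is admissible by Theorem \ref{thm:real}.(iii.).
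\end{proof}

\subsection{The descent}

\begin{thm}\label{thm:descent}
From every realizable state there is a run of effective moves to a terminal state.
\end{thm}

\begin{proof}
Let $(Z_n)$ realize the state, and let $\I_0$ be the ideal generated by the $Z_n$, so that $Z_n^{\I_0} = Z_n$. We define a strictly decreasing sequence of ideals $\I_{\alpha}$, with matchings $\phi^{\alpha}$, until we reach $\F$. If $\I_{\alpha} \neq \F$ is finitely generated, let $\I_{\alpha+1}$ be a maximal proper subideal. If $\I_{\alpha}$ is not finitely generated, let $\I_{\alpha+1}$ be given by Lemma \ref{lem:trim}. At limits, take intersections.

Write $Z_n^{\alpha}$ for $Z_n^{\I_{\alpha}}$, and let $(E_{\alpha}, E_{\alpha+1}, T_{\alpha}, P_{\alpha})$ be the move from $\I_{\alpha}$ to $\I_{\alpha+1}$. It is effective by Lemmas \ref{lem:trim} and \ref{lem:descend}. For limit $\lambda$ we have $Z_n^{\lambda} = \bigcap_{\alpha < \lambda} Z_n^{\alpha}$.

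We choose the matchings so that $\phi^{\beta}_{nm}$ is a restriction of $\phi^{\alpha}_{nm}$ whenever $(n, m) \in T_{\gamma}$ for all $\gamma \in [\alpha, \beta)$. At a successor stage this prescribes $\phi_{nm}$ on the equivalence relation $T_{\alpha}$. At a limit $\lambda$ it prescribes $\phi_{nm}$ on the pairs that lie in $T_{\alpha}$ for all large $\alpha < \lambda$. For such a pair, one fixed isomorphism carries $Z_n^{\alpha}$ onto $Z_m^{\alpha}$ for all large $\alpha$, and hence carries $Z_n^{\lambda}$ onto $Z_m^{\lambda}$. This proves (L1). In both cases the prescribed maps compose correctly, and we extend them to a matching by choosing isomorphisms between representatives of the prescribed classes.

For $\alpha < \lambda$ we have
\[
Z_n^{\alpha} = (L_n^{\alpha} + L_n^{\alpha+1} + \cdots) + Z_n^{\lambda} + (\cdots + R_n^{\alpha+1} + R_n^{\alpha}),
\]
where the sums run over $[\alpha, \lambda)$. So if $(n, m) \in P_{\beta}$ for all $\beta \in [\alpha, \lambda)$ and $Z_n^{\lambda} \cong Z_m^{\lambda}$, then $Z_n^{\alpha} \cong Z_m^{\alpha}$. This proves (L2).

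Since $\I_0$ contains only a set of order types, $\I_{\Theta} = \F$ for some $\Theta$. Every $\F$-zone is discrete, so $E_{\Theta}$ is terminal.
\end{proof}

\section{The decision theorem}\label{section:conclusion}

Collecting our results gives a characterization of the realizable states.

\begin{thm}\label{thm:characterization}
For a state $E$, the following are equivalent:
\begin{itemize}
\item[i.] $E$ is realizable;
\item[ii.] there is a run of effective moves from $E$ to a terminal state;
\item[iii.] there is a countable run of effective moves from $E$ to a terminal state;
\item[iv.] $E$ is realized by orders of cardinality at most $2^{\aleph_0}$.
\end{itemize}
\end{thm}

\begin{proof}
(i.) $\Rightarrow$ (ii.) is Theorem \ref{thm:descent}, and (ii.) $\Rightarrow$ (iii.) is Lemma \ref{lem:reach}. Proposition \ref{prop:effective} and Theorem \ref{thm:realization} give (iii.) $\Rightarrow$ (iv.), and (iv.) $\Rightarrow$ (i.) is trivial.
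\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:size}]
By Section \ref{section:notation}, a law of length $L$ fails exactly when some state in an explicit list is realizable, where $t \leq L$. There are $2^{O(t^2)}$ states and moves. List the terminal states, list the effective moves by Proposition \ref{prop:effective}, and apply Lemma \ref{lem:reach}. This takes time $2^{t^{O(1)}}$, and by Theorem \ref{thm:characterization} it determines the realizable states. Theorem \ref{thm:size} follows from part (iv.) of the same theorem.
\end{proof}

We finish with the simple observation that arbitrary quantifiers cannot be allowed.

\begin{prop}\label{prop:undecidable}
The first-order theory of order types under $+$, with the constants $0$ and $1$, is undecidable.
\end{prop}

\begin{proof}
The finite orders are definable, as those in which every nonempty interval has a first and a last point. Hence $\Z$ is definable, as the nonempty order without endpoints whose bounded intervals are finite. The types $1$ and $\Z$ generate a free monoid $M$.

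We claim that $X \in M$ if and only if, whenever $X \cong A + B$, the order $B$ is empty or begins with $1$ or $\Z$, and $A$ is empty or ends with $1$ or $\Z$. Members of $M$ clearly satisfy this condition. Conversely, by compactness of $\Cut(X)$, the condition implies that $X$ is a finite sum of discrete orders. So $X$ has finitely many $\sim_{\F}$-blocks, and the condition excludes blocks of type $\omega$ or $\omega^*$.

Thus a free monoid on two generators is definable, together with its generators. Its theory is undecidable by Quine's theorem \cite{Quine}.
\end{proof}

Our proof does not treat the other operations of an ordinal algebra, and the orders it constructs are in general uncountable. We leave the following open.

\begin{prob}
Does Theorem \ref{thm:main} remain true when terms may involve the reverse $A^*$ and the infinite multiples $\omega A$ and $\omega^* A$? Is there an additive law that holds for all countable orders but not for all orders?
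\end{prob}

\end{document}
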